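\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ch}{Ch}

\title{On Martin's tilting criterion for $SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martin determined the pairs $(r,s)$ for which the $SL_2$-module
$\nabla(r)\otimes\Delta(s)$ is tilting in characteristic $p$. We give a short,
elementary proof of his theorem. Taylor's formula provides a basis of the
vectors fixed by a maximal unipotent subgroup, a dimension count shows that
these vectors decide whether there is a good filtration, and Lucas's theorem
gives the answer in terms of base $p$ digits.
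\end{abstract}

\section{Introduction}

Let $G=SL_2(k)$, with $k$ algebraically closed of characteristic $p>0$. The
subject of this note is the theorem of Martin \cite{Martin} which reads off,
from the base $p$ digits of $r$ and $s$, whether $\nabla(r)\otimes\Delta(s)$ is
a tilting module. We prove it in full, for every prime, as
Theorem~\ref{main} below.

The case $|r-s|\le 1$ is due to Donkin and appears in
\cite[Lemma~3.3]{Parker}. Martin starts from this case, derives recursions that
remove one digit at a time, and solves them by several inductions. His argument
uses Frobenius twists, projective modules for the Frobenius kernel, blocks, the
structure of the indecomposable tilting modules, and the fact that tensor
products of tilting modules are tilting. The theorem was later applied to
$\nabla(r)\otimes\nabla(s)$ in \cite{MartinII}. Donkin and Martin \cite{DM}
went on to find all the indecomposable summands of $\nabla(r)\otimes\Delta(s)$,
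by a longer analysis based on the characters of the indecomposable tilting
modules.

Our proof uses none of these results and involves no induction on $r$, $s$ or
their digits. We regard $\nabla(r)\otimes\Delta(s)$ as the space of linear maps
from polynomials of degree at most $s$ to polynomials of degree at most $r$.
The maps commuting with translations are spanned by divided derivatives. When
$r\le s$, the module turns out to be tilting unless a divided derivative of
order less than $s-r$ takes every polynomial of degree at most $s$ to one of
degree at most $r$. This is a question about binomial coefficients modulo $p$.

The two tools are known, and we prove both in the form we need. The filtration
in Lemma~\ref{count} and the embedding of its layers in induced modules come
from work of Friedlander \cite{Friedlander} and Grosshans \cite{Grosshans}; see
also \cite{FvdK}. The expansion of a translation invariant operator in
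Lemma~\ref{invariants} is the divided power form of a classical argument from
finite operator calculus \cite{RKO}. In a related spirit, McDowell and Wildon
\cite[Section~6]{MW} use unipotent matrices and binomial coefficients modulo
$p$ to decide when a symmetric power is self-dual, which corresponds to the
case $s=0$.

\subsection{Terminology}

Modules are rational and finite dimensional, and $r,s$ denote non-negative
integers. Let $T$, $B$ and $U$ be the diagonal, lower triangular and upper
unitriangular subgroups of $G$. We identify weights with integers. For a
$G$-module $V$ we write $V_n$ for the weight space of weight $n$, $V^U$ for the
space of $U$-fixed vectors, and $V^U_n=V^U\cap V_n$.

For $r\ge0$ put $\nabla(r)=\Ind_B^G(k_r)$ and $\Delta(r)=\nabla(r)^*$, where
$k_r$ is the one dimensional $B$-module of weight $r$. A \emph{good filtration}
is a filtration whose sections are of the form $\nabla(n)$. A module $V$ is
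\emph{tilting} if both $V$ and $V^*$ have good filtrations.

We take for granted the following basic facts, for which see
\cite[II.1.19, I.3.4, II.2.16]{Jantzen}.
\begin{itemize}
\item[(a)] The set of weights of a $G$-module $V$ is closed under
$n\mapsto -n$. If $v\in V_n$ and $g$ is upper (respectively lower)
unitriangular, then $gv-v$ is a sum of vectors of weight greater (respectively
less) than $n$.
\item[(b)] If $V$ is a $G$-module and $\pi:V\to W$ is a $B$-homomorphism, then
$v\mapsto\bigl(g\mapsto\pi(g^{-1}v)\bigr)$ is a $G$-homomorphism
$V\to\Ind_B^G(W)$.
\item[(c)] The module $\nabla(r)$ is the $r$th symmetric power of the natural
module.
\end{itemize}

By (c), $\nabla(r)$ consists of the forms of degree $r$ in the standard basis
vectors $x,y$. Setting $x=1$ and $y=t$, we identify it with the space $P_r$ of
polynomials in $k[t]$ of degree at most $r$. Then $t^i\in P_r$ has weight
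$r-2i$, and $U$ acts by the translations $f(t)\mapsto f(t+c)$, $c\in k$.

Let $\chi(r)$ be the common character of $\nabla(r)$ and $\Delta(r)$. The
$\chi(r)$ are linearly independent, and multiplying out gives the
Clebsch--Gordan identity
\begin{equation}\label{CG}
\Ch\bigl(\nabla(r)\otimes\Delta(s)\bigr)
=\sum_{j=\max(0,\,s-r)}^{s}\chi(r-s+2j).
\end{equation}

\subsection{Tilting Modules}

We shall recognise good filtrations, and hence tilting modules, by counting
$U$-fixed vectors.

\begin{lemma}\label{count}
Let $V$ be a $G$-module.
\begin{enumerate}
\item If $V$ has a good filtration with $l$ sections, then $\dim V^U\le l$.
\item If $\sum_{n\ge0}(n+1)\dim V^U_n=\dim V$, then $V$ has a good filtration.
\end{enumerate}
\end{lemma}

\begin{proof}
A polynomial fixed by all translations is constant, so $\dim\nabla(n)^U=1$.
Since taking fixed vectors is left exact, the first part follows.

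For the second, let $V(n)$ be the largest submodule of $V$ whose weights are
all at most $n$. Then $V(n)=V$ for large $n$, and $V(-1)=0$ by (a). Let
$n\ge0$ and $d_n=\dim V(n)_n$. By (a), the space $V(n)_n$ is fixed by $U$, so
$d_n\le\dim V^U_n$. Also by (a), projection onto this weight space is a
$B$-homomorphism $\pi:V(n)\to k_n^{\oplus d_n}$. The kernel of the map
$V(n)\to\nabla(n)^{\oplus d_n}$ given by (b) is the largest $G$-submodule of
$\ker\pi$, which is $V(n-1)$. We therefore have embeddings
\[
V(n)/V(n-1)\hookrightarrow\nabla(n)^{\oplus d_n},
\]
and so
\[
\dim V\le\sum_{n\ge0}(n+1)d_n\le\sum_{n\ge0}(n+1)\dim V^U_n .
\]
If the two ends are equal, then each embedding is an isomorphism, and the
filtration by the $V(n)$ refines to a good filtration.
\end{proof}

\section{Main Theorem}

We write $r=\sum_{h\ge0}r_hp^h$ for the base $p$ expansion of $r$, and likewise
for other non-negative integers. Given $r\ne s$, let $m$ be the highest
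position in which their digits differ. Following \cite{Martin}, the
\emph{primitive} of $(r,s)$ is the pair
\[
\hat r=\sum_{h=0}^m r_hp^h,\qquad \hat s=\sum_{h=0}^m s_hp^h
\]
obtained by deleting the common leading digits. For $r=s$ all digits are
deleted, and $(\hat r,\hat s)=(0,0)$. The conditions in Martin's theorem amount
to a divisibility.

\begin{lemma}\label{hats}
Let $r\ne s$. Then $p^m$ divides $r+1$ if and only if there are $n\ge0$ and
$a\in\{0,\ldots,p-2\}$ with $\hat r=ap^n+p^n-1$ and $\hat s<p^{n+1}$.
\end{lemma}

\begin{proof}
If $p^m$ divides $r+1$, then $\hat r+1=(r_m+1)p^m$. Since $\hat s<p^{m+1}$, we
can take $(a,n)=(r_m,m)$ if $r_m\le p-2$, and $(a,n)=(0,m+1)$ otherwise.
Conversely, given $a$ and $n$, the numbers $\hat r$ and $\hat s$ are less than
$p^{n+1}$ and differ in position $m$, so $m\le n$. Thus $p^m$ divides
$\hat r+1=(a+1)p^n$, and hence divides $r+1$.
\end{proof}

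\begin{theorem}[Martin]\label{main}
Let $r,s\ge0$ have primitive $(\hat r,\hat s)$. Then
$\nabla(r)\otimes\Delta(s)$ is tilting precisely when there are $n\ge0$ and
$a\in\{0,\ldots,p-2\}$ such that
\begin{enumerate}
\item $\hat r=ap^n+p^n-1$ and $\hat s<p^{n+1}$, or
\item $\hat s=ap^n+p^n-1$ and $\hat r<p^{n+1}$.
\end{enumerate}
Equivalently, the module is tilting when $r=s$, and for $r\ne s$ it is tilting
if and only if $p^m$ divides $r+1$ or $s+1$.
\end{theorem}

The two formulations agree by Lemma~\ref{hats} when $r\ne s$, and by taking
$a=n=0$ when $r=s$. We shall prove the second.

For example, let $p=2$, $r\in\{0,1,2,3\}$ and $s\in\{4,5,6,7\}$. Then $p^m=4$,
so the module is tilting exactly when $r=3$ or $s=7$. For $(r,s)=(2,5)$ the
obstruction found below is that the second divided derivative kills $t^5$, and
so maps $P_5$ into $P_2$.

\subsection{Lemmas}

From now on we put
\[
M=\nabla(r)\otimes\Delta(s)=\Hom_k(P_s,P_r),
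\]
so that $M^U$ consists of the linear maps $P_s\to P_r$ commuting with all
translations. The divided (or Hasse) derivatives $D_j:k[t]\to k[t]$ are defined
by Taylor's formula
\begin{equation}\label{Taylor}
f(t+c)=\sum_{j\ge0}(D_jf)(c)\,t^j,
\qquad\text{that is,}\qquad
D_jt^i=\binom ij t^{i-j}.
\end{equation}
They commute with translations, as one sees by expanding $f(t+b+c)$ in powers
of $t$. Let
\[
J=\{\,j : 0\le j\le s \text{ and } D_j(P_s)\subseteq P_r\,\}.
\]

\begin{lemma}\label{invariants}
The maps $D_j:P_s\to P_r$ with $j\in J$ form a basis of $M^U$, and $D_j$ has
weight $r-s+2j$.
\end{lemma}

\begin{proof}
Let $j\in J$. Then $D_j\in M^U$, and $D_j\neq0$ because $D_jt^j=1$. It sends
$t^i\in P_s$, of weight $s-2i$, into the weight space of $P_r$ of weight
$r-2(i-j)$, so it has weight $r-s+2j$. As these weights are distinct, the $D_j$
are linearly independent.

Now let $\varphi\in M^U$, and put $\lambda_j=(\varphi(t^j))(0)$ for
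$0\le j\le s$. For $f\in P_s$, apply $\varphi$ to Taylor's formula
\eqref{Taylor} and set $t=0$. Since $\varphi$ commutes with translation by $c$,
we get
\[
(\varphi f)(c)=\sum_{j=0}^s\lambda_j\,(D_jf)(c)\qquad\text{for all }c\in k.
\]
Thus $\varphi=\sum_{j=0}^s\lambda_jD_j$ on $P_s$. For each $i\le s$, the
non-zero terms $\lambda_jD_jt^i$ of $\varphi(t^i)$ are monomials of different
degrees, so they all lie in $P_r$. Hence $\lambda_j=0$ unless $j\in J$.
\end{proof}

\begin{lemma}\label{criterion}
The module $\nabla(r)\otimes\Delta(s)$ has a good filtration if and only if the
following holds.
\begin{itemize}
\item[$(*)$] For every $j$ with $0\le j<s-r$, there is an $i$ with
$r+j<i\le s$ and $\binom ij\not\equiv0\pmod p$.
\end{itemize}
In particular, it has a good filtration whenever $r\ge s$.
\end{lemma}

\begin{proof}
Since $D_j$ lowers degrees by at least $j$, the set $J$ contains
\[
J_0=\{\,j:\max(0,s-r)\le j\le s\,\},
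\]
which is the range of summation in \eqref{CG}. By the formula for $D_jt^i$,
condition $(*)$ says exactly that $J=J_0$.

If $M$ has a good filtration, then this has $|J_0|$ sections by \eqref{CG}.
Lemmas~\ref{invariants} and~\ref{count}(1) give $|J|=\dim M^U\le|J_0|$, so
$J=J_0$. Conversely, if $J=J_0$, then Lemma~\ref{invariants} and \eqref{CG}
give
\[
\sum_{n\ge0}(n+1)\dim M^U_n=\sum_{j\in J_0}(r-s+2j+1)=\dim M,
\]
so $M$ has a good filtration by Lemma~\ref{count}(2).
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

We have $M^*\cong\nabla(s)\otimes\Delta(r)$, so both sides of the equivalence
are symmetric in $r$ and $s$, and we may suppose that $r\le s$. By
Lemma~\ref{criterion}, the module $M^*$ then has a good filtration, and $M$ is
tilting if and only if $(*)$ holds. For $r=s$ the condition is empty, so $M$ is
tilting.

Let $r<s$ and $q=p^m$, so that $r_m<s_m$ and $s-r=\hat s-\hat r$. We must show
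that $(*)$ holds if and only if $q$ divides $r+1$ or $s+1$. We use Lucas's
theorem \cite{Lucas} in the following form: $\binom ij\not\equiv0\pmod p$ if
and only if $j_h\le i_h$ for all $h$.

\medskip
\noindent 1.) \emph{Suppose that $q$ divides $r+1$ or $s+1$.} Let $0\le j<s-r$.
Then $\hat r+1+j\le\hat s<pq$. In particular $j_m\le s_m$, and $j_h=0$ for
$h>m$.

If $q$ divides $s+1$, take $i=s$. Then $i_h=p-1$ for $h<m$, and $i_m=s_m$.

If $q$ divides $r+1$, take $i=r+1+j$. The remainder of $i$ modulo $pq$ is
$\hat r+1+j=(r_m+1)q+j$. So $i_h=j_h$ for $h<m$, and $i_m=r_m+1+j_m$.

In both cases $r+j<i\le s$ and $j_h\le i_h$ for all $h$. Hence $(*)$ holds.

\medskip
\noindent 2.) \emph{Suppose that $q$ divides neither $r+1$ nor $s+1$.} Let
$\rho$ and $\sigma$ be the remainders of $r$ and $s$ modulo $q$, so that
$\rho,\sigma\le q-2$. Put
\[
d=\max(0,\sigma-\rho),\qquad j=s-r-1-d.
\]
We have $s>r$, and also $s-\sigma>r-\rho$ by the choice of $m$. Therefore
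$0\le j<s-r$.

The remainder of $j$ modulo $q$ is $q-1$ if $\sigma\ge\rho$, and is
$\sigma+(q-1-\rho)$ if $\sigma<\rho$. In both cases it exceeds $\sigma$. On the
other hand, if $r+j<i\le s$, then $s-\sigma\le s-d\le i\le s$, so the remainder
of $i$ modulo $q$ is at most $\sigma$. For each such $i$ we thus have $j_h>i_h$
for some $h<m$, and so $\binom ij\equiv0\pmod p$. Hence $(*)$ fails. \qed

\end{document}
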